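\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\teta}{\vartheta}
\newcommand{\Ga}{_{\Gamma}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iga}{\int_\Gamma}
\newcommand{\ib}{\int_{\barO}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}

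\begin{document}

\title{A duality approach to a singular heat equation\\
with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Schimperna, Segatti and Zelik on
existence, instantaneous regularization and uniqueness for the equation
$\teta_t+\Delta\teta^{-1}=f$ in a smooth bounded domain of $\RR^3$, with the
boundary condition $\alpha\teta_t-\beta\Delta\Ga\teta=\dn\teta^{-1}$,
$\alpha,\beta\ge0$. The original argument uses three Moser iterations and a
theory of smooth solutions. We replace them by one linear estimate, obtained by
testing the adjoint equation with a negative power of its solution. This
estimate gives the lower bound, the upper bound and local existence, for all
values of $\alpha$ and $\beta$ at once.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K67, 35K55, 35K61, 35B45.

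\section{Introduction}

This note is concerned with the singular heat equation
\begin{equation}\label{eq}
  \teta_t+\Delta\teta^{-1}=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\RR^3$ is a smooth bounded domain and $f$ has zero spatial
mean. On $\Gamma:=\partial\Omega$ we impose the dynamic condition
\begin{equation}\label{bc}
  \alpha\teta_t-\beta\Delta\Ga\teta=\dn\teta^{-1},\qquad\alpha,\beta\ge0,
\end{equation}
with $\Delta\Ga$ the Laplace--Beltrami operator. Equation \eqref{eq} governs
the absolute temperature in the Penrose--Fife model \cite{PF}. Its diffusivity
$\teta^{-2}$ is singular at $0$ and degenerates at infinity, which places it
among the very fast diffusion equations studied in \cite{Va,BV}. In this range
integrable data need not become bounded. The critical summability exponent in
$\RR^3$ is $3$, as the explicit solution $2(T-t)^{1/2}|x|^{-1}$ suggests.

Problem \eqref{eq}--\eqref{bc} was analyzed by Schimperna, Segatti and Zelik
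\cite{SSZ}. They proved that data of finite energy generate a weak solution
which is bounded away from zero at positive times (if $\alpha=0<\beta$, more
summability is required). For data in $L^p$ with $p>3$, or $p>4$ if
$\alpha>0=\beta$, this solution also becomes bounded and more regular,
uniformly for large times. Finally, solutions with these regularization
properties are unique. These are Theorems 5.1, 5.3 and 5.4 of \cite{SSZ}; we
follow the numbering of the arXiv version. The pointwise bounds come from three
Moser iterations, and the same technique is used for closely related problems
in \cite{SSZ1,MRSS,IPS}. The Green function method \cite{BE,BII} avoids
iterations for other nonlinear diffusions. However, it relies on a time
monotonicity derived from scaling, and the scaling is lost here if $f\neq0$ or
$\beta>0$.

Our aim is to prove all three theorems in a simpler way. We read \eqref{eq} as
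a linear equation with coefficient $\teta^{-2}$ and pair it with a solution
$\phi$ of the adjoint equation, which is a probability density at every time.
For $0<q<1$, the integral of $\phi^q$ is monotone in time and is bounded in
terms of the mass, so its dissipation is bounded as well. The Sobolev and
H\"older inequalities turn this fact into a pointwise estimate,
Lemma~\ref{key}, in which only a \emph{lower} bound for the diffusivity
appears. We use it three times:
\begin{itemize}
\item where $\teta<\ell$, the diffusivity exceeds $\ell^{-2}$, and this bounds
$\teta$ from below;
\item the diffusivity always exceeds $(\sup\teta)^{-2}$, and this bounds
$\sup\teta$ by a power of itself smaller than one;
\item over short times, the estimate provides an invariant set for Schauder's
theorem.
\end{itemize}
All computations take place in the standard variational class. Thus we need
neither smooth solutions, nor a regularization of $f$, nor a limit
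$\alpha\searrow0$, and the initial datum is only truncated. The statements also
improve slightly. The bound on $\teta^{-1}$ has the explicit rate $t^{-1/2}$,
and uniqueness holds without any estimate on $\teta_t$, so that it covers the
solutions constructed for $\alpha=0<\beta$ (compare \cite[Remark~5.5]{SSZ}).

The individual tools are not new. Sup-norm estimates by duality go back to Nash
\cite{Na}; see \cite{LaMu} for nonautonomous forms. Freezing the coefficients
along a solution is the idea of Evans' nonlinear adjoint method \cite{Ev},
which is used for sup-norm bounds with unbounded sources in, e.g., \cite{Go}.
The estimate for concave powers is familiar from the work of Moser \cite{Mo}
and of Boccardo and Gallou\"et \cite{BG}, and absorbing a time-weighted
supremum is a standard device. From \cite{SSZ} we take the notion of solution,
the test functions $1-\teta^{-1}$, $\teta^{p-1}$ and $(-\teta^{-1})_t$, and the
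passage to the limit by $L^1$-contraction. Our contribution is the reduction of
all pointwise bounds to Lemma~\ref{key} and the shorter construction that this
permits. No result of \cite{SSZ} is used.

Section~\ref{sec:not} fixes the assumptions and recalls some linear theory. The
a priori estimates are proved in Section~\ref{sec:lem}, and
Section~\ref{sec:bdd} treats data bounded away from zero and infinity. The main
theorems are stated and proved in Section~\ref{sec:weak}.

\section{Notation and hypotheses}\label{sec:not}

As in \cite{SSZ}, we normalize $|\Omega|=1$ and put $H:=L^2(\Omega)$,
$V:=H^1(\Omega)$, $V\Ga:=H^1(\Gamma)$. On $\barO$ we use the measure
$\mathrm{d}m:=\mathrm{d}x+\alpha\,\mathrm{d}S$. For $\alpha>0$, an element of
$L^p(m)$ is therefore a pair of unrelated functions on $\Omega$ and on
$\Gamma$. Any $v\in V$ defines such a pair through its trace $v\Ga$. The norms
of $H$, $L^2(\Gamma)$, $L^p(\Omega)$ and $L^p(m)$ are written $\|\cdot\|$,
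$\|\cdot\|\Ga$, $\|\cdot\|_p$ and $\|\cdot\|_{p,m}$, and $p'$ is the exponent
conjugate to $p$. Suprema and infima in space are essential ones with respect
to $m$. We set
\[
  \calH:=L^2(m),\qquad
  \calV:=\begin{cases}V&\text{if }\beta=0,\\
    \{v\in V:\ v\Ga\in V\Ga\}&\text{if }\beta>0,\end{cases}
  \qquad
  p_*:=\begin{cases}4&\text{if }\alpha>0=\beta,\\3&\text{otherwise.}\end{cases}
\]
The space $C^2(\barO)$ is dense in $\calV$ and in $\calH$, and
$\calV\subset\calH\subset\calV'$ is a Hilbert triplet with compact inclusions
and duality $\langle\cdot,\cdot\rangle$. By the Sobolev and trace theorems,
\begin{equation}\label{emb}
  V\subset L^6(\Omega),\qquad V\subset L^4(m),\qquad
  \calV\subset L^6(m)\ \text{ if }p_*=3.
\end{equation}

We fix $\epsilon\in(0,1)$, put $r:=3+\epsilon$, and assume throughout that
\begin{equation}\label{hpf}
  M_\epsilon:=\|f\|_{L^2(0,\infty;L^{6/5}(\Omega))}
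   +\sup_{t\ge0}\|f\|_{L^2(t,t+1;L^r(\Omega))}<\infty,\qquad
  \io f(t)=0\ \text{ for a.e. }t.
\end{equation}
We also write $N_T:=\|f\|_{L^2(0,T;L^r(\Omega))}$, which is finite for
$T<\infty$. The initial datum $\teta_0$, which includes a boundary component
when $\alpha>0$, is positive and has finite energy:
\begin{equation}\label{hp0}
  \EE_0:=\calE(\teta_0)<\infty,\qquad\text{where}\quad
  \calE(\teta):=\ib(\teta-\log\teta)\dm.
\end{equation}
Equivalently, $\teta_0$ and $\log\teta_0$ lie in $L^1(m)$. The letter $c$
stands for positive constants, and $Q$ for nonnegative functions that are
nondecreasing in each argument. Both may depend on $\Omega,\alpha,\beta$ and on
the exponents $r,p$, but not on time.

The following notion is that of \cite[Definition~2.1]{SSZ}.

\begin{definition}\label{def:en}
An \emph{energy solution} on $[0,T]$ consists of a function
$\teta\in C^0([0,T];L^1(m))$, positive almost everywhere, such that
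$u:=-1/\teta\in L^2(0,T;V)$, and of a positive function $\eta$ on
$(0,T)\times\Gamma$ with $\eta=-1/u\Ga$. If $\alpha>0$, then $\eta$ is the
boundary component of $\teta$. If $\beta>0$, then
$\eta\in L^1((0,T)\times\Gamma)$ and $\log\eta\in L^2(0,T;V\Ga)$. If
$\alpha=\beta=0$, then $\eta$ is absent. Moreover, for all $t\in[0,T]$ and
$\xi\in C^1([0,T];C^0(\barO))\cap C^0([0,T];C^2(\barO))$,
\begin{multline}\label{weak}
  \ib\teta(t)\xi(t)\dm+\int_0^t\!\io\nabla u\cdot\nabla\xi
  -\beta\int_0^t\!\iga\eta\,\Delta\Ga\xi\\
  =\ib\teta_0\,\xi(0)\dm+\int_0^t\!\ib\teta\,\xi_t\dm+\int_0^t\!\io f\xi.
\end{multline}
The solution is \emph{global} if this holds for every $T>0$.
\end{definition}

Given a bounded interval $I$, let $\calW(I):=L^2(I;\calV)\cap H^1(I;\calV')$.
A \emph{coefficient} is a measurable function $a$ on $I\times\Omega$ lying
between two positive constants. It defines the symmetric operators
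\[
  \langle A_av,\xi\rangle:=\io a\nabla v\cdot\nabla\xi
   +\beta\iga\nabla\Ga v\cdot\nabla\Ga\xi,\qquad v,\xi\in\calV.
\]
The source acts on $\calV$ by $\xi\mapsto\io f\xi$. We use three classical
facts.

\smallskip\noindent
{\bf Linear theory} (\cite[Chap.~3]{LM}, \cite[Chap.~1]{Li}). The space
$\calW(I)$ embeds continuously into $C^0(\overline I;\calH)$ and compactly into
$L^2(I;\calH)$. For a source $g\in L^2(I;\calV')$ and an initial value in
$\calH$, the equation $v_t+A_av=g$ has a unique solution $v\in\calW(I)$. Its
norm is bounded in terms of $|I|$, the bounds on $a$ and the norms of the data.

\smallskip\noindent
{\bf Chain rule.} Let $v\in\calW(I)^j$ take values in a closed convex subset of
$\RR^j$ on which $\Psi$ is $C^1$ with Lipschitz gradient. Then
$\ib\Psi(v)\dm$ is absolutely continuous, and
\begin{equation}\label{chain}
  \ddt\ib\Psi(v)\dm=\sum_{i=1}^j\langle\partial_tv_i,\partial_i\Psi(v)\rangle.
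\end{equation}
Indeed, mollify $v$ in time after reflection. The mollifications $v^n$ converge
in $\calW(I)^j$, and $\partial_i\Psi(v^n)$ converges weakly in $L^2(I;\calV)$,
so \eqref{chain} passes to the limit. This justifies every test function used
below.

\smallskip\noindent
{\bf Rellich's inequality} \cite{Re}. If $v\in V$, $v\Ga\in V\Ga$ and
$\Delta v\in H$, then $\dn v\in L^2(\Gamma)$ and
\begin{equation}\label{rellich}
  \|\dn v\|\Ga^2\le\|\nabla\Ga v\|\Ga^2
   +c\|\nabla v\|\big(\|\nabla v\|+\|\Delta v\|\big).
\end{equation}
For $v\in H^2(\Omega)$, extend $\bn$ smoothly and apply the divergence theorem
to $2(\bn\cdot\nabla v)\nabla v-|\nabla v|^2\bn$. The flux of this field is
$\|\dn v\|\Ga^2-\|\nabla\Ga v\|\Ga^2$, and its divergence is
$2(\bn\cdot\nabla v)\Delta v+O(|\nabla v|^2)$. In general, approximate $v$ by
the solutions of $\Delta v^n=\Delta v$ with smooth Dirichlet data tending to
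$v\Ga$ in $V\Ga$.

\begin{definition}
A \emph{nondegenerate solution} on $I$ is a function $\teta\in\calW(I)$, lying
between two positive constants, such that $\teta_t+A_{\teta^{-2}}\teta=f$.
With $u:=-1/\teta$, this means that, almost everywhere in $I$,
\begin{equation}\label{var}
  \langle\teta_t,\xi\rangle+\io\nabla u\cdot\nabla\xi
  +\beta\iga\nabla\Ga\teta\cdot\nabla\Ga\xi=\io f\xi
  \qquad\forall\,\xi\in\calV.
\end{equation}
\end{definition}

\begin{remark}\label{rem}
A nondegenerate solution on $(0,T)$ satisfies \eqref{weak} with
$\eta=\teta\Ga$ and $\teta_0=\teta(0)$, by \eqref{chain} for $\Psi=v_1v_2$.
Conversely, an energy solution with $\teta\le R$ on $I\times\Omega$ belongs to
$\calW(I)$ and satisfies \eqref{var}. Indeed, $u\le-1/R$, so $\teta=-1/u$ is a
Lipschitz function of $u$. Hence $\teta\in L^2(I;V)$, with trace $\eta\le R$.
If $\beta>0$, then $\eta$ is a Lipschitz function of $\log\eta$, and so
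$\teta\in L^2(I;\calV)$. We can now integrate by parts on $\Gamma$ in
\eqref{weak} and use the density of $C^2(\barO)$ in $\calV$.
\end{remark}

\section{Main technical lemmas}\label{sec:lem}

\subsection{A linear estimate}

\begin{lemma}[duality estimate]\label{key}
Let $I=(t-\delta,t)$ and $\lambda>0$, with $\rho:=(\lambda\delta)^{1/2}\le1$.
Let $p<\infty$, and assume either that $p>4$, or that $p>p_*$ and
$\lambda\le1$. Let $v\in\calW(I)$ solve $v_t+A_av=f$ for some coefficient $a$.
Let $G$ be a convex $C^1$ function on a closed interval containing the values
of $v$, with $G'$ Lipschitz and $|G'|\le1$, and suppose that
\[
  a\ge\lambda\quad\text{almost everywhere on }\{G'(v)\ne0\}.
\]
Then, with $F:=\|f\|_{L^2(I;L^r(\Omega))}$,
\begin{align}
  \sup G(v(t))&\le\sup G(v(t-\delta))+c\rho^{-\sigma}\delta^{1/2}F,\label{key1}\\
  \sup G(v(t))&\le c\rho^{-\sigma}
    \Big(\sup_{s\in I}\|G(v(s))\|_{p,m}+\delta^{1/2}F\Big).\label{key2}
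\end{align}
Here $\sigma\in(0,1)$ and $c$ depend only on $\Omega,\alpha,\beta,r,p$.
\end{lemma}

\begin{proof}
\emph{The adjoint problem.} Take $\psi$ with
$0<\inf\psi\le\sup\psi<\infty$ and $\ib\psi\dm=1$. Put $b:=\max\{a,\lambda\}$,
and let $\phi\in\calW(I)$ solve the backward problem
\[
  \phi_s=A_b\phi,\qquad\phi(t)=\psi.
\]
Testing by $1$, $(\phi-\sup\psi)^+$ and $(\inf\psi-\phi)^+$, we find that
$\ib\phi(s)\dm=1$ and $\inf\psi\le\phi\le\sup\psi$. By \eqref{chain},
\[
  \dds\ib G(v)\phi\dm=\io fG'(v)\phi
   -\langle A_av,G'(v)\phi\rangle+\langle A_b\phi,G(v)\rangle.
\]
The terms containing $\nabla\phi$ or $\nabla\Ga\phi$ cancel, because
$aG'(v)=bG'(v)$. The remaining gradient terms are nonpositive, because $G$ is
convex and $\phi>0$. Hence, for every $s\in\overline I$,
\begin{equation}\label{dual}
  \ib G(v(t))\psi\dm\le\ib G(v(s))\phi(s)\dm
   +F\|\phi\|_{L^2(I;L^{r'}(\Omega))}.
\end{equation}

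\emph{The estimate of $\phi$.} Let $q\in(0,1)$ and $w:=\phi^{q/2}$. Testing by
$q\phi^{q-1}$ gives
\[
  \dds\ib\phi^q\dm=-\frac{4(1-q)}{q}\langle A_bw,w\rangle.
\]
On the other hand, $0\le\ib\phi^q\dm=\|w\|_{\calH}^2\le m(\barO)^{1-q}$ by
H\"older's inequality. Thus $\int_I\langle A_bw,w\rangle$ is bounded by a
constant $c_q$. Since $b\ge\lambda$ and $\rho\le1$, it follows that
\begin{equation}\label{diss}
  \frac1\delta\int_I\|w\|_V^2\le c_q\rho^{-2},\qquad\text{and}\qquad
  \frac1\delta\int_I\|w\|_{\calV}^2\le c_q\rho^{-2}\ \text{ if }\lambda\le1.
\end{equation}
Let $\mu$ be either $\mathrm{d}x$ or $m$, so that $\|\phi\|_{L^1(\mu)}\le1$. If
$e,k>1$ and $\gamma:=e(q-1/k)>2$, interpolation between $L^1$ and $L^{kq}$,
with weight $q/\gamma$ on the latter, yields
\begin{equation}\label{interp}
  \|\phi\|_{L^{e'}(\mu)}^\gamma\le\|\phi\|_{L^{kq}(\mu)}^q
   =\|w\|_{L^{2k}(\mu)}^2.
\end{equation}
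We use this twice: with $(\mu,e,k)=(\mathrm{d}x,r,3)$, and with $(m,p,2)$ if
$p>4$ or $(m,p,3)$ if $p\le4$. In each case $e(1-1/k)>2$, so we can fix $q$
close to $1$ for which both values of $\gamma$ exceed $2$. In each case the
right-hand side of \eqref{interp} is controlled by \eqref{emb} and
\eqref{diss}; note that $p\le4$ implies $p_*=3$ and $\lambda\le1$. Let
$\sigma<1$ be the larger of the two values of $2/\gamma$. By Jensen's
inequality in time,
\begin{equation}\label{phi}
  \Big(\frac1\delta\int_I\|\phi\|_{r'}^2\Big)^{1/2}
  +\frac1\delta\int_I\|\phi\|_{p',m}\le c\rho^{-\sigma}.
\end{equation}

\emph{Conclusion.} By \eqref{phi}, the last term of \eqref{dual} is at most
$c\rho^{-\sigma}\delta^{1/2}F$. The supremum of the left-hand side over $\psi$
equals $\sup G(v(t))$. The choice $s=t-\delta$ now gives \eqref{key1}.
Averaging over $s\in I$ and using \eqref{phi} again gives \eqref{key2}.
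\end{proof}

\subsection{Regularization of $u$}

Since $y-\log y$ is positive, and exceeds $|\log\ell|$ for $y<\ell<1$, we have
\begin{equation}\label{cheb}
  m\{\teta<\ell\}\le\calE(\teta)/|\log\ell|\qquad\text{for }0<\ell<1.
\end{equation}

\begin{lemma}[lower bound]\label{lower}
Let $\teta$ be a nondegenerate solution on $(0,T)$ with $\calE(\teta(t))\le E$
for all $t$. Then
\[
  \|u(t)\|_{\infty,m}\le Q(E,M_\epsilon)\,(1+t^{-1/2})
  \qquad\forall\,t\in(0,T].
\]
\end{lemma}

\begin{proof}
Let $\rho,\ell\in(0,1)$ with $\ell^2\le t$, and set
$G(y):=((\ell-y)^+)^2/(2\ell)$ for $y\ge0$. Then $0\le G\le\ell$, $|G'|\le1$,
and $\teta^{-2}\ge\ell^{-2}$ wherever $G'(\teta)\ne0$. We apply \eqref{key2}
with $p=5$, $\lambda=\ell^{-2}$ and $\delta=\rho^2\ell^2$. In view of
\eqref{cheb},
\[
  \sup G(\teta(t))\le c\ell\,\Big(\rho^{-\sigma}\big(E/|\log\ell|\big)^{1/5}
   +\rho^{1-\sigma}M_\epsilon\Big).
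\]
Choose first $\rho=\rho(M_\epsilon)$, and then
$\ell_0=\ell_0(E,M_\epsilon)\in(0,1)$, so that the right-hand side is at most
$\ell/8$ for all $\ell\le\ell_0$. The inequality $G(y)\le\ell/8$ means
$y\ge\ell/2$. Therefore $\teta(t)\ge\frac12\min\{\ell_0,t^{1/2}\}$.
\end{proof}

\subsection{Regularization of $\teta$}

\begin{lemma}[$L^p$ bound]\label{Lp}
For $3\le p<\infty$, every nondegenerate solution on $(0,T)$ satisfies
\[
  \|\teta(t)\|_{p,m}^p+\int_0^t\!\io\teta^{p-4}|\nabla\teta|^2
  \le\|\teta(0)\|_{p,m}^p\exp(cN_T^2)\qquad\forall\,t\in[0,T].
\]
\end{lemma}

\begin{proof}
Test \eqref{var} by $\teta^{p-1}$ and drop the nonnegative boundary gradient
term. Put $D:=\io\teta^{p-4}|\nabla\teta|^2$. Since $f$ has zero mean, the
Poincar\'e--Sobolev inequality for $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$
gives
\[
  \frac1p\ddt\|\teta\|_{p,m}^p+(p-1)D\le\io f\teta^{p-1}
  \le c\|f\|_3\io\teta^{p-2}|\nabla\teta|
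  \le D+c\|f\|_3^2\,\|\teta\|_p^p.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}[upper bound]\label{upper}
For $p_*<p<\infty$ there is $\nu>0$, depending only on the same parameters as
$\sigma$, such that every nondegenerate solution on $(0,T)$ satisfies
\[
  \|\teta(t)\|_{\infty,m}\le Q\big(\|\teta(0)\|_{p,m},N_T\big)
  \min\{t,1\}^{-\nu}\qquad\forall\,t\in(0,T].
\]
\end{lemma}

\begin{proof}
Define $\nu$ by $\nu=\sigma(\nu+\frac12)$, and set
\[
  \Lambda:=N_T+\sup_{0\le t\le T}\|\teta(t)\|_{p,m},\qquad
  K:=1+\sup_{0<t\le T}\min\{t,1\}^{\nu}\|\teta(t)\|_{\infty,m}<\infty.
\]
Fix $t$ and let $\delta:=\frac12\min\{t,1\}$. On $(t-\delta,t)$ we have
$\teta\le K\delta^{-\nu}$. Hence Lemma~\ref{key} applies with $G(y)=y$,
$\lambda=K^{-2}\delta^{2\nu}\le1$ and $\rho=K^{-1}\delta^{\nu+1/2}\le1$. By
\eqref{key2},
\[
  \|\teta(t)\|_{\infty,m}\le c\Lambda K^\sigma\delta^{-\sigma(\nu+1/2)}
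   =c\Lambda K^\sigma\delta^{-\nu}.
\]
It follows that $K\le1+c\Lambda K^\sigma$, so that
$K\le(1+c\Lambda)^{1/(1-\sigma)}$. Finally, $\Lambda$ is bounded by
Lemma~\ref{Lp}.
\end{proof}

\subsection{Regularity of the time derivative}

\begin{lemma}\label{time}
Exclude the case $\alpha=0<\beta$. Let $\teta$ be a nondegenerate solution on
$(S,T)$ with $R^{-1}\le\teta\le R$ and
$\|\teta\|_{L^2(S,T;\calV)}+\|f\|_{L^2(S,T;H)}\le R$. Then, for $0<\tau<T-S$,
\[
  \|\teta_t\|_{L^2(S+\tau,T;\calH)}+\|u\|_{L^\infty(S+\tau,T;V)}
  +\beta\|\teta\Ga\|_{L^\infty(S+\tau,T;V\Ga)}\le Q(R,\tau^{-1}).
\]
\end{lemma}

\begin{proof}
For small $h>0$, let $\Theta(t)$, $U(t)$ and $f^h(t)$ be the averages of
$\teta$, $u$ and $f$ over $(t,t+h)$. Then $\Theta,U\in H^1(S,T-h;\calV)$, and
\eqref{var} holds with $\Theta,U,f^h$ in place of $\teta,u,f$. Moreover, in
$\Omega$ and on $\Gamma$,
\[
  U_t(t)=\frac{\Theta_t(t)}{\teta(t)\,\teta(t+h)}.
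\]
Put $Y:=\|\nabla U\|^2+\beta\|\nabla\Ga\Theta\|\Ga^2$. We claim that, for some
$C=Q(R)>0$,
\begin{equation}\label{Y}
  Y'+C^{-1}\|\Theta_t\|_{\calH}^2\le C\big(\|f^h\|^2+\|U\|_{\calV}^2\big).
\end{equation}
If $\beta=0$, it suffices to test by $U_t$. Let $\alpha,\beta>0$. Since
$\Delta U=\Theta_t-f^h\in H$, inequality \eqref{rellich} shows that
$g:=\dn U$ lies in $L^2(\Gamma)$, with
\begin{equation}\label{g}
  \|g\|\Ga^2\le c\|U\|_{\calV}\big(\|U\|_{\calV}+\|\Theta_t\|+\|f^h\|\big).
\end{equation}
By Green's formula, the averaged equation splits into two identities, valid for
all $\xi\in\calV$:
\[
  \io(\Theta_t-f^h)\xi+\io\nabla U\cdot\nabla\xi=\iga g\xi,\qquad
  \alpha\iga\Theta_t\xi+\beta\iga\nabla\Ga\Theta\cdot\nabla\Ga\xi=-\iga g\xi.
\]
Take $\xi=U_t$ in the first, $\xi=\Theta_t$ in the second, and add:
\[
  \tfrac12Y'+R^{-2}\|\Theta_t\|^2+\alpha\|\Theta_t\|\Ga^2
  \le R^2\|f^h\|\,\|\Theta_t\|+(R^2+1)\|g\|\Ga\|\Theta_t\|\Ga.
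\]
Young's inequality and \eqref{g} now give \eqref{Y}.

The integrals over $(S,T-h)$ of $Y$ and of the right-hand side of \eqref{Y} are
at most $Q(R)$. In particular, $Y(s)\le Q(R)/\tau$ for some $s\in(S,S+\tau)$.
We integrate \eqref{Y} starting from $s$ and let $h\searrow0$.
\end{proof}

\section{Existence for bounded data}\label{sec:bdd}

\subsection{Local existence}

\begin{lemma}\label{local}
For each $R\ge1$ there is $\delta=\delta(R,M_\epsilon)>0$ with the following
property. If $S\ge0$, $\teta_S\in\calH$ and $R^{-1}\le\teta_S\le R$, then there
is a nondegenerate solution on $I=(S,S+\delta)$ with $\teta(S)=\teta_S$.
\end{lemma}

\begin{proof}
Let $\delta\le1$, and consider the closed convex set
\[
  \calK:=\{z\in L^2(I\times\Omega):\ (2R)^{-1}\le z\le2R\}.
\]
For $z\in\calK$, let $v=\calT z$ solve $v_t+A_{z^{-2}}v=f$ with
$v(S)=\teta_S$. We apply \eqref{key1} on the intervals $(S,t)\subset I$, with
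$G(y)=\pm y$, $\lambda=(2R)^{-2}$ and $p=5$. It shows that the values of $v$
are within distance $cR^\sigma\delta^{(1-\sigma)/2}M_\epsilon$ of
$[R^{-1},R]$. We choose $\delta$ so that this distance is at most $(2R)^{-1}$.
Then $\calT$ maps $\calK$ into itself.

The range of $\calT$ is bounded in $\calW(I)$, hence relatively compact in
$L^2(I\times\Omega)$. If $z_n\to z$ in $\calK$, then
$z_n^{-2}\nabla\xi\to z^{-2}\nabla\xi$ in $L^2(I\times\Omega)$ for each
$\xi\in L^2(I;\calV)$. Thus every weak cluster point of $\calT z_n$ in
$\calW(I)$ solves the problem that defines $\calT z$, and $\calT$ is
continuous. Schauder's theorem provides a fixed point.
\end{proof}

\subsection{Energy estimate and $L^1$-contraction}

\begin{lemma}\label{energy}
A nondegenerate solution on $(0,T)$ with $\calE(\teta(0))\le\EE_0$ and trace
$\eta$ satisfies, for all $t\in[0,T]$,
\begin{equation}\label{en}
  \calE(\teta(t))+\int_0^t\Big(\frac12\|\nabla u\|^2
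   +\beta\|\nabla\Ga\log\eta\|\Ga^2\Big)
  \le\EE_0+c\|f\|_{L^2(0,t;L^{6/5}(\Omega))}^2.
\end{equation}
Moreover, $\|u\|_{L^2(0,T;V)}\le Q(\EE_0,M_\epsilon,T)$.
\end{lemma}

\begin{proof}
To obtain \eqref{en}, test \eqref{var} by $1+u$. Since $f$ has zero mean, the
source term is at most $c\|f\|_{6/5}\|\nabla u\|$. Next, let
$E:=\EE_0+cM_\epsilon^2$. By \eqref{cheb}, at each time we have $|u|\le e^{2E}$
on a subset of $\Omega$ of measure at least $1/2$. Poincar\'e's inequality then
gives $\|u\|_V\le c(e^{2E}+\|\nabla u\|)$.
\end{proof}

The next proof is a classical argument for quasilinear equations; see
\cite{Ar,CC}.

\begin{lemma}\label{contr}
For $i=1,2$, let $\teta_i\in\calW(I)$ satisfy \eqref{var}, with
$0<\teta_i\le R$ and $u_i=-1/\teta_i\in L^2(I;V)$. Then
$t\mapsto\|\teta_1(t)-\teta_2(t)\|_{1,m}$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $w:=\teta_1-\teta_2$. For $h>0$, let $J_h(0)=0$ and
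$J_h'(y)=\max\{-1,\min\{y/h,1\}\}$. Test the difference of the equations by
$J_h'(w)$. The boundary gradient term is nonnegative. In $\Omega$ we have
\[
  \nabla J_h'(w)=h^{-1}\mathbf{1}_{\{0<|w|<h\}}\nabla w,\qquad
  \nabla w=\teta_1^2\,\nabla(u_1-u_2)+w\,(\teta_1+\teta_2)\nabla u_2.
\]
Consequently, for $s<t$,
\[
  \ib J_h(w(t))\dm-\ib J_h(w(s))\dm
  \le2R\iint_{\{0<|w|<h\}}|\nabla(u_1-u_2)|\,|\nabla u_2|.
\]
As $h\searrow0$, the right-hand side tends to $0$ by dominated convergence,
while $J_h(y)\to|y|$ uniformly.
\end{proof}

\subsection{Global existence}

\begin{theorem}\label{global}
Assume \eqref{hpf}, and let $\teta_0$ lie between two positive constants. Then
there is a function $\teta$ with $\teta(0)=\teta_0$ which is a nondegenerate
solution on $(0,T)$ for every $T>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{local} gives a solution on some interval $(0,\delta_0)$. Fix
$T>\delta_0$. By Lemmas \ref{energy}, \ref{lower} and \ref{upper} (with $p=5$),
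there is $R$ such that any nondegenerate solution on $(0,S)$ starting from
$\teta_0$, with $\delta_0\le S\le T$, satisfies $R^{-1}\le\teta(S)\le R$. By
Lemma~\ref{local}, it can be prolonged by a time step independent of $S$. Thus
any $T$ is reached in finitely many steps.
\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{Existence for data of finite energy}

The first theorem contains \cite[Theorem~5.1]{SSZ}, together with the existence
statement of \cite[Theorem~5.3]{SSZ}.

\begin{theorem}\label{main1}
Let $\alpha,\beta\ge0$, and assume \eqref{hpf} and \eqref{hp0}. If
$\alpha=0<\beta$, assume also that $\teta_0\in L^3(\Omega)$. Then there is a
global energy solution which satisfies the energy inequality \eqref{en} for all
$t\ge0$, as well as
\begin{equation}\label{ubound}
  \|u(t)\|_{\infty,m}\le Q(\EE_0,M_\epsilon)\,(1+t^{-1/2})
  \qquad\forall\,t>0.
\end{equation}
\end{theorem}

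\begin{proof}
Set $\teta_{0,n}:=\min\{n,\max\{n^{-1},\teta_0\}\}$. Then
$\teta_{0,n}\to\teta_0$ in $L^1(m)$, $\teta_{0,n}\le1+\teta_0$ and
$\calE(\teta_{0,n})\le\EE_0$. Let $\teta_n$ be the corresponding solution from
Theorem~\ref{global}, with trace $\eta_n$, and let $u_n:=-1/\teta_n$. Fix
$T>0$. By Lemma~\ref{contr},
\[
  \teta_n\to\teta\quad\text{in }C^0([0,T];L^1(m))
\]
for some $\teta$. Lemmas \ref{energy} and \ref{lower} bound $\teta_n(t)$, and
hence $\eta_n(t)$, from below uniformly in $n$. In particular, $\teta$ is
positive and $u:=-1/\teta$ satisfies \eqref{ubound}. The sequence $u_n$ is
bounded in $L^2(0,T;V)$ and converges to $u$ in measure, so $u_n\to u$ weakly
in $L^2(0,T;V)$.

Unless $\alpha=\beta=0$, we claim that
\begin{equation}\label{etan}
  \eta_n\to\eta\quad\text{in }L^1((0,T)\times\Gamma)
\end{equation}
for some $\eta$. If $\alpha>0$, this is already known, and $\eta$ is the
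boundary component of $\teta$. If $\alpha=0<\beta$, then $\teta_n^{1/2}$ is
bounded in $L^2(0,T;V)$ by Lemma~\ref{Lp} with $p=3$. It is also a Cauchy
sequence in $L^2(0,T;H)$, because $|x^{1/2}-y^{1/2}|^2\le|x-y|$. By the trace
inequality $\|v\|\Ga^2\le c\|v\|\,\|v\|_V$, the sequence $\eta_n^{1/2}$
converges in $L^2((0,T)\times\Gamma)$, and \eqref{etan} follows.

The lower bound on $\eta_n$ shows that $\eta>0$. The traces
$(u_n)\Ga=-1/\eta_n$ converge to $u\Ga$ weakly in $L^2((0,T)\times\Gamma)$, and
to $-1/\eta$ in measure. Hence $\eta=-1/u\Ga$. If $\beta>0$, then \eqref{en}
and the inequality $(\log y)^2\le c(y+y^{-2})$ bound $\log\eta_n$ in
$L^2(0,T;V\Ga)$, so that $\log\eta_n\to\log\eta$ weakly in this space.

Each $\teta_n$ satisfies \eqref{weak} by Remark~\ref{rem}, and the above
convergences allow us to pass to the limit in every term. Finally, \eqref{en}
is preserved by Fatou's lemma and weak lower semicontinuity.
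\end{proof}

\subsection{Regularizing effects and uniqueness}

For $p=p_*+\epsilon$, the next result and Theorem~\ref{main1} give
\cite[Theorem~5.3]{SSZ}.

\begin{theorem}\label{main2}
Let $\alpha,\beta\ge0$, and assume \eqref{hpf} and \eqref{hp0}. Assume also
that $N_\infty=\|f\|_{L^2(0,\infty;L^r(\Omega))}<\infty$ and that
$\teta_0\in L^p(m)$ for some $p\in(p_*,\infty)$. Then the solution constructed
in Theorem~\ref{main1} satisfies, for all $\tau\in(0,1)$ and $t\ge\tau$,
\begin{equation}\label{tbound}
  \|\teta(t)\|_{\infty,m}\le Q\big(\|\teta_0\|_{p,m},N_\infty,\tau^{-1}\big).
\end{equation}
Unless $\alpha=0<\beta$, it also satisfies
\begin{multline}\label{dbound}
  \|\teta_t\|_{L^2(t,t+1;\calH)}+\|u\|_{L^\infty(t,\infty;V)}
  +\beta\|\eta\|_{L^\infty(t,\infty;V\Ga)}\\
  \le Q\big(\EE_0,\|\teta_0\|_{p,m},N_\infty,\tau^{-1}\big).
\end{multline}
The functions $Q$ are independent of $t$.
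\end{theorem}

\begin{proof}
Apply Lemma~\ref{upper} to $\teta_n$, recalling that
$\teta_{0,n}\le1+\teta_0$, and let $n\to\infty$. This gives \eqref{tbound}.

Next, note that $M_\epsilon\le2N_\infty$. By \eqref{ubound} and \eqref{tbound},
we have $R^{-1}\le\teta\le R$ at all times larger than $\tau/2$, with $R$
bounded as in the right-hand side of \eqref{dbound}. By Remark~\ref{rem},
$\teta$ is a nondegenerate solution on $I:=(t-\tau/2,t+1)$. Since
$|\nabla\teta|\le R^2|\nabla u|$ and, for $\beta>0$,
$|\nabla\Ga\eta|\le R|\nabla\Ga\log\eta|$, inequality \eqref{en} bounds $\teta$
in $L^2(I;\calV)$ independently of $t$. Applying Lemma~\ref{time} on $I$, for
every $t\ge\tau$, we obtain \eqref{dbound}.
\end{proof}

The last statement contains \cite[Theorem~5.4]{SSZ}, where both \eqref{tbound}
and \eqref{dbound} are required of the two solutions.

\begin{theorem}\label{main3}
Let $\alpha,\beta\ge0$, and assume \eqref{hpf} and \eqref{hp0}. Let $\teta_1$
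and $\teta_2$ be energy solutions on $[0,T]$ with the same data. If both are
bounded on $(\tau,T)\times\Omega$ for every $\tau\in(0,T)$, then they coincide.
\end{theorem}

\begin{proof}
By Remark~\ref{rem} and Lemma~\ref{contr},
\[
  \|\teta_1(t)-\teta_2(t)\|_{1,m}\le\|\teta_1(\tau)-\teta_2(\tau)\|_{1,m}
  \qquad\text{for }0<\tau<t\le T.
\]
Both solutions are continuous with values in $L^1(m)$, and \eqref{weak} at
$t=0$ gives $\teta_1(0)=\teta_2(0)=\teta_0$. Letting $\tau\searrow0$, we obtain
$\teta_1=\teta_2$. The functions $u$ and $\eta$ are determined by $\teta$, so
they coincide as well.
\end{proof}

\end{document}
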